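\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\Pic{\mathrm{Pic}}
\def\Psef{\mathrm{Psef}}
\def\Nef{\mathrm{Nef}}
\def\Sp{\mathrm{Sp}}
\def\can{\mathrm{can}}
\def\qed{{\hfill $\Diamond$} \bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{The cones of cycles on symmetric powers of a curve and its special linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

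\maketitle

\begin{abstract}
Debarre, Ein, Lazarsfeld and Voisin asked whether the tautological cones of nef and pseudoeffective cycles on a high symmetric power of a curve depend on the curve, and whether they can tell that it is hyperelliptic or otherwise special. We answer both questions in the affirmative.

Let $C$ be any smooth complex projective curve of genus $g \geq 3$ and $C_d$ its $d$th symmetric power, with $d \geq g^2$. For $1 \leq r \leq g-2$ we recover the least degree of a linear series of dimension~$r$ on~$C$ from the cone of $(r+1)$-cycles on~$C_d$. In particular, the cone of surfaces determines the gonality. For a very general $k$-gonal curve of genus $g \geq n(k-1)^2$ we compute the whole pseudoeffective cone of $n$-cycles on every~$C_d$: it is rational polyhedral and generated by sums of $n$ explicit curves.
\end{abstract}

\section{Introduction: from linear series to cones of cycles}

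\subsection{Cones of cycles}

Let $X$ be a smooth complex projective variety and $N_n(X)$ the real vector space of $n$-cycles modulo numerical equivalence. The {\em pseudoeffective cone} $\Psef_n(X) \subset N_n(X)$ is the closed convex cone generated by the $n$-dimensional subvarieties. Its dual is the {\em nef cone} $\Nef^n(X)$, made of classes of codimension~$n$. For curves and divisors these are basic objects of birational geometry. In intermediate dimensions they have been computed for few varieties.

\subsection{The setup}

Let $C$ be a smooth complex projective curve of genus $g \geq 2$. Its symmetric power $C_d$ parametrizes effective divisors of degree~$d$ and carries two natural divisor classes. The first is the ample class $x$ of the locus of divisors containing a given point. The second is the nef class $\theta$, pulled back from the theta divisor by the Abel-Jacobi map $C_d \to \Pic^d(C)$.

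Polynomials in $x$ and $\theta$ are called {\em tautological} (or canonical) classes. They form a ring that depends only on $g$ and~$d$, see \cite[\S 2]{BKLV1}. Denote by
$$
\Psef_n^\can(C_d), \qquad \Nef^n_\can(C_d)
$$
the intersections of $\Psef_n(C_d)$ and $\Nef^n(C_d)$ with this ring. The cones of different curves then lie in the same vector space and can be compared.

For small $d$ they are sensitive to the geometry of~$C$. For instance, $\theta$ is ample exactly when $d$ is less than the gonality. For $d \geq 2g-1$, however, the Abel-Jacobi map is a projective bundle and the special linear series no longer show up in its fibers. This leads to the following problem of Debarre, Ein, Lazarsfeld and Voisin.

\paragraph{Problem} (\cite[Problem 6.11]{DELV}). For $d \gg 0$, does one of the cones $\Psef_n^\can(C_d)$, $\Nef^n_\can(C_d)$ vary with~$C$ for some~$n$? If so, do the cones detect that $C$ is hyperelliptic, or special in some other way?

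\subsection{Prior state of the art}

\paragraph{A. Divisors and curves.} Kouvidakis \cite{Kou} showed that the big diagonal spans an extremal ray of the cone of divisors. Pacienza \cite{Pac} proved the same for the small diagonal in the cone of curves. For $d \geq g+1$ the other extremal rays of the tautological cones are spanned by $\theta$ and by a line in a linear system. Thus in dimensions $1$ and $d-1$ these cones do {\em not} depend on~$C$, see \cite[\S 1.1]{BKLV1}.

\paragraph{B. Faces in intermediate dimensions.} The closest earlier work is that of Bastianelli, Kouvidakis, Lopez and Viviani. In \cite{BKLV1} they prove that the $n$-dimensional diagonals span a rational polyhedral face of $\Psef_n(C_d)$ and find its extremal rays. This face is again independent of~$C$. In \cite{BKLV2} they study the faces coming from the Abel-Jacobi map. Our invariant will be read from one of these.

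\paragraph{C. Whole cones.} In genus~$1$, the variety $C_d$ is a projective bundle over a curve, and all the cones are given by a theorem of Fulger~\cite{Fulger}. In higher genus we know of no earlier computation of an intermediate cone for large~$d$, and of no earlier answer to the problem.

\subsection{Main results}

\subsubsection{The cones determine the gonality sequence}

Denote by $d_r = d_r(C)$ the least degree of a linear series of dimension~$r$ on~$C$. The numbers $d_1, d_2, \dots$ form the {\em gonality sequence}. Only $d_1, \dots, d_{g-2}$ can depend on the curve, since $d_{g-1} = 2g-2$ and $d_r = g+r$ for $r \geq g$.

The {\em slope} of a nonzero class $z \in \Psef_n(C_d)$ is the number
$$
\mu(z) = \frac{n}{g} \cdot \frac{\theta x^{n-1} \cdot z}{x^n \cdot z}.
$$

\begin{theorem}[Slope bound] \label{thm:slope}
Let $C$ be any curve of genus $g \geq 3$. Let $2 \leq n \leq g-1$, $r = n-1$ and $d \geq g^2$. Then every nonzero class $z \in \Psef_n(C_d)$ with $\theta^2 x^{n-2} \cdot z = 0$ satisfies
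$$
\mu(z) \;\leq\; d - d_r + \frac{d_r - r}{g} \;<\; d - d_r + 1.
$$
Among these classes there is an effective tautological one of slope $d - d_r$. For $n=2$ the assumption $d \geq g^2$ can be replaced by $d > d_1$.
\end{theorem}

\begin{corollary} \label{Cor:DELV}
Under the same assumptions we have
$$
d_r(C) = d - \left\lfloor \max \left\{ \mu(z) \;\middle|\; 0 \neq z \in \Psef_n^\can(C_d), \ \theta^2 x^{n-2} \cdot z = 0 \right\} \right\rfloor.
$$
The cone $\Nef^n_\can(C_d)$ also determines $d_r(C)$.
\end{corollary}

This solves the problem. For a single $d \geq g^2$, either family of cones determines all the pairs $(r,e)$ for which $C$ carries a~$g^r_e$. Hence the cones tell whether $C$ is hyperelliptic and whether it has a linear series with negative Brill-Noether number. For $g \geq 4$ they also give its Clifford index $\min \{ d_r - 2r \mid d_r \leq g-1 \}$.

In \cite{BKLV1} the tautological pseudoeffective cone is defined as the closure of the cone of effective tautological classes. The corollary and its proof are the same with this definition.

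\subsubsection{The cones of a very general $k$-gonal curve}

Write $(g)_i = g(g-1) \cdots (g-i+1)$. For $n \leq g$ we encode a class $z \in N_n(C_d)$ by the polynomial
$$
P_z(y) = \sum_{i=0}^n \binom{n}{i} \, \frac{\theta^i x^{n-i} \cdot z}{(g)_i} \; y^i.
$$
Denote by $\cM_{g,k} \subset \cM_g$ the closure of the locus of $k$-sheeted covers of~$\P^1$. Such a cover gives rise to the following {\em basic curves}:
\begin{itemize}
\item the small diagonal $\delta_e = \{ ep \mid p \in C \} \subset C_e$ for $e \geq 1$, of slope~$e$;
\item the curve $\Gamma_e \subset C_e$ of divisors contained in a fiber, for $1 \leq e \leq k$, of slope
$$
\lambda_e = \frac{k-e}{k-1}.
$$
\end{itemize}
Given curves $T_j \subset C_{e_j}$ with $e_1 + \dots + e_n \leq d$, their {\em sum} $T_1 + \dots + T_n$ is the push-forward of $T_1 \times \dots \times T_n$ to $C_d$ under the map
$$
(D_1, \dots, D_n) \mapsto D_1 + \dots + D_n + \Bigl(d - \sum e_j\Bigr) p_0,
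$$
where $p_0 \in C$ is a fixed point.

\begin{theorem}[$k$-gonal curves] \label{thm:gonal}
Let $g, k \geq 2$, $1 \leq n \leq d$ and $g \geq n(k-1)^2$. For a very general curve $C$ in $\cM_{g,k}$, the cone $\Psef_n(C_d)$ is generated by the finitely many sums of $n$ basic curves. The map $z \mapsto P_z$ identifies it with the cone generated by the polynomials
$$
(1+\mu_1 y) \cdots (1 + \mu_n y),
$$
where $e_1, \dots, e_n \geq 1$ are integers with $\sum e_j \leq d$ and, for each $j$, either $\mu_j = e_j$, or $e_j \leq k$ and $\mu_j = \lambda_{e_j}$.
\end{theorem}

In particular, the cone is rational polyhedral and all its classes are effective. Here are two special cases.

\paragraph{Hyperelliptic curves.} For $k=2$ the assumption reads $n \leq g$, so for $d \leq g+1$ we obtain the cones in all dimensions. The assumption is sharp. Indeed, for $n = g+1$ and $d = g+2$ the sums of basic curves are divisors with classes proportional to $x$, $(2g+1)x - \theta$ and $x + \theta$. Their cone misses the effective class~$\theta$.

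\paragraph{Surfaces.} For $n=2$ and $d \geq 2k$ the cone has dimension~$3$ and exactly $k+2$ extremal rays. They are listed in Corollary~\ref{Cor:polygon}.

\subsubsection{The limit cone of a very general curve}

For a very general curve in $\cM_g$ we do not find the cones exactly, but we find their limit.

\begin{theorem}[Limit cone] \label{thm:limit}
Let $C$ be very general in $\cM_g$ and $1 \leq n \leq g$. For $d \geq n$ the convex set
$$
\left\{ P_z(y/d) / P_z(0) \;\middle|\; 0 \neq z \in \Psef_n(C_d) \right\}
$$
is contained in the simplex with vertices $1$ and $(1+y/j)^j$, $1 \leq j \leq n$. It converges to this simplex as $d \to \infty$.
\end{theorem}

Theorem~\ref{thm:slope} is proved in Section~\ref{Sec:slope}. We split the $d$ points into fixed and moving ones, and control the moving ones by applying the Hodge index theorem to the mixed class of the Poincar\'e bundle. Theorems \ref{thm:gonal} and~\ref{thm:limit} are proved in Section~\ref{Sec:degeneration}. There we degenerate $C$ to a chain of $n$ curves and compute each of the $n$ factors of $\theta^i x^{n-i}$ on a different component.

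\subsection{Notation}

\begin{itemize}
\item $q: C^d \to C_d$ the quotient map; we keep the letters $x$, $\theta$ and $\mu$ on~$C^d$;
\item $f_i$ the pull-back to $C^d$ of the class of a point on the $i$th factor;
\item $\Delta_{ij} \subset C^d$ the diagonal $p_i = p_j$;
\item $\one_I \in \R^d$ the indicator vector of $I \subset \{1, \dots, d\}$, and $\one_i = \one_{\{i\}}$;
\item $n$ the dimension of a cycle, and $r = n-1$;
\item $\Sp$ the symplectic group of $H^1(C,\R)$.
\end{itemize}

\section{Classes on $C^d$ and $C_d$ (after I.~G.~Macdonald)}

This section collects standard material, see \cite{Mac} and \cite[Ch.~VIII]{ACGH}.

\subsection{Theta classes and mixed classes}

Choose a symplectic basis $(a_s, b_s)_{1 \leq s \leq g}$ of $H^1(C,\Z)$. Let $a_s^i, b_s^i$ be its pull-backs to $C^d$ from the $i$th factor.

\begin{notation}
For $u, v \in \R^d$ put $a_s(u) = \sum_i u_i a_s^i$, $b_s(u) = \sum_i u_i b_s^i$ and
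$$
\theta(u) = \sum_{s=1}^g a_s(u) b_s(u), \qquad
\eta(u,v) = \sum_{s=1}^g \bigl( a_s(u) b_s(v) + a_s(v) b_s(u) \bigr).
$$
For a subset $I$ put $x_I = \sum_{i \in I} f_i$ and $\theta_I = \theta(\one_I)$. When $I$ is the whole set of indices these are $x$ and~$\theta$.
\end{notation}

We have $\theta(u+v) = \theta(u) + \eta(u,v) + \theta(v)$. For $u \in \Z^d$ the class $\theta(u)$ is the pull-back of the theta class under $(p_1, \dots, p_d) \mapsto \sum u_i p_i$. By homogeneity and continuity, $\theta(u)$ is nef for all $u \in \R^d$. The K\"unneth decomposition of the diagonal gives
\begin{equation} \label{Eq:diag}
\theta(\one_i) = g f_i, \qquad \eta(\one_i, \one_j) = f_i + f_j - \Delta_{ij} \quad (i \neq j).
\end{equation}
Using $a_s^i b_t^i = \delta_{st} f_i$ and $a^i_s a^i_t = b^i_s b^i_t = 0$ we get, for every $v \in \R^d$,
\begin{equation} \label{Eq:eta}
f_i^2 = 0, \qquad f_i \, \eta(\one_i, v) = 0, \qquad \eta(\one_i, v)^2 = -2 f_i \, \theta(v).
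\end{equation}
Finally, the class
\begin{equation} \label{Eq:nef}
g \, |I| \, x_I - \theta_I = \sum_{\substack{i,j \in I \\ i<j}} \theta(\one_i - \one_j)
\end{equation}
is nef, as in \cite[Lemma~2.2]{Pac}.

\subsection{Tautological classes} \label{Ssec:taut}

By \cite{Mac}, the ring $H^*(C_d,\Q) = H^*(C^d,\Q)^{S_d}$ is generated by $x$ and the classes $\sum_i a_s^i$, $\sum_i b_s^i$. In other words, there is a surjection
\begin{equation} \label{Eq:Mac}
\textstyle \bigwedge^* H^1(C,\Q) \otimes \Q[x] \to H^*(C_d,\Q),
\end{equation}
compatible with the Hodge structures and with the symplectic group. The $\Sp$-invariants of the exterior algebra are the polynomials in~$\theta$. Hence a cohomology class on $C_d$ is a polynomial in $x$ and $\theta$ if and only if it is $\Sp$-invariant.

Put $\sigma_s = (\sum_i a_s^i)(\sum_i b_s^i)$, so that $\theta = \sum \sigma_s$ and $\sigma_s^2 = 0$. The group $\Sp$ contains all permutations of the indices~$s$. So if $z$ is an $n$-cycle with $\Sp$-invariant class and $s_1, \dots, s_i$ are distinct, then
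\begin{equation} \label{Eq:sigma}
\sigma_{s_1} \cdots \sigma_{s_i} \, x^{n-i} \cdot z = \frac{\theta^i x^{n-i} \cdot z}{(g)_i}.
\end{equation}

\subsection{Two facts on positivity} \label{Ssec:facts}

Let $X$ be a smooth projective variety.

\paragraph{Fact 1.} The product of a pseudoeffective class with a nef divisor is pseudoeffective. A nonzero pseudoeffective class has positive degree with respect to any ample divisor~\cite{FL1}. In particular, the classes of degree~$1$ form a compact base of $\Psef_n(X)$.

\paragraph{Fact 2.} Let $n \geq 2$. Let $z \in N_n(X)$ be a limit of positive multiples of classes of {\em irreducible} subvarieties, and let $h$ be a nef divisor class. Then the bilinear form $(D, D') \mapsto D D' h^{n-2} \cdot z$ on real divisor classes has at most one positive eigenvalue. For an irreducible subvariety this is the Hodge index theorem \cite[\S 1.6]{Laz}, and the condition is closed.

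\section{The slope bound} \label{Sec:slope}

We begin with the cycle that realizes the slope $d - d_r$. It is the model for the general argument.

\begin{example} \label{Ex:model}
Let $\P^r$ be a linear series of degree $d_r < d$ and put $m = d - d_r$. Consider the finite map
$$
C \times \P^r \to C_d, \qquad (p, D) \mapsto mp + D.
$$
Denote by $f$ the class of a point on $C$ and by $h$ the hyperplane class. The classes $x$, $\sum_i a_s^i$, $\sum_i b^i_s$ pull back to $mf + h$, $m a_s$, $m b_s$. Therefore the class $z$ of the image is $\Sp$-invariant, hence tautological. The class $\theta$ pulls back to $g m^2 f$. With $n = r+1$ we find
$$
x^n \cdot z = nm, \qquad \theta x^{n-1} \cdot z = g m^2, \qquad \theta^2 x^{n-2} \cdot z = 0,
$$
so that $\mu(z) = d - d_r$.
\end{example}

In this example the cycle is fibered over a curve in the Jacobian. Along a fiber, some of the $d$ points stay fixed and the others move in a linear series. A limit of effective classes need not come with a fibration, so we will define the fixed and moving points by intersection numbers.

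\subsection{Fixed and moving points} \label{Ssec:reduction}

The pull-back $q^*$ preserves pseudoeffectivity and slopes, so it suffices to prove the upper bound on~$C^d$. Let $K$ be the compact convex set of classes $z \in \Psef_n(C^d)$ with $x^n \cdot z = 1$. The equation $\theta^2 x^{n-2} \cdot z = 0$ defines a closed face of~$K$. The slope is linear on $K$, so its maximum on this face is attained at an extreme point of~$K$.

The set $K$ is the closed convex hull of the normalized classes of irreducible subvarieties. Its extreme points therefore lie in the closure of the set of these classes. Since the bound is trivial for slope~$0$, we can assume from now on that
\begin{equation} \label{Eq:z}
z = \lim_{\nu \to \infty} \frac{[Z_\nu]}{x^n \cdot Z_\nu}, \qquad \theta^2 x^{n-2} \cdot z = 0, \qquad \theta x^{n-1} \cdot z > 0,
\end{equation}
where the subvarieties $Z_\nu \subset C^d$ are irreducible.

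\begin{notation}
Put $\phi_i = f_i \, \theta \, x^{n-2} \cdot z \geq 0$. Call an index $i$ {\em moving} if $\phi_i > 0$ and {\em fixed} otherwise. Denote by $M$ and $F$ the sets of moving and fixed indices, and put
$$
e = |M|, \qquad \Phi = \sum_{i \in M} \phi_i = \theta x^{n-1} \cdot z,
$$
$$
U = x_F \, x_M^{n-1} \cdot z, \qquad V = x_M^n \cdot z.
$$
We have $\Phi > 0$, $e \geq 1$ and $U, V \geq 0$.
\end{notation}

\begin{lemma} \label{Lem:kernel}
We have $x_F \, \theta \cdot z = 0$, so $x$ can be replaced by $x_M$ in any product with $\theta \cdot z$. Moreover, for every $u \in \R^d$,
$$
\theta_M \, \theta \, x^{n-2} \cdot z = 0, \qquad \eta(u, \one_M) \, \theta \, x^{n-2} \cdot z = 0.
$$
\end{lemma}

\paragraph{Proof.} The class $x_F \, \theta \cdot z$ is pseudoeffective of degree $\sum_{i \in F} \phi_i = 0$. It vanishes by Fact~1.

The quadratic form $Q(u) = \theta(u) \, \theta \, x^{n-2} \cdot z$ on $\R^d$ is positive semidefinite, because $\theta(u)$ is nef. It vanishes at $(1, \dots, 1)$ by~\eqref{Eq:z}. It also vanishes at $\one_i$ for $i \in F$, since $Q(\one_i) = g \phi_i$. These vectors thus lie in the kernel of~$Q$, and so does their linear combination~$\one_M$. \qed

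\subsection{The number of moving points}

The next lemma is in the spirit of the contractibility index of Fulger and Lehmann~\cite{FL2}.

\begin{lemma} \label{Lem:finite}
If $e < d_r$, there is an $\varepsilon > 0$ such that $\theta x^{r-1} \cdot w \geq \varepsilon \, x^r \cdot w$ for all $w \in \Psef_r(C_e)$.
\end{lemma}

\paragraph{Proof.} The fibers of $C_e \to \Pic^e(C)$ have dimension at most $r-1$. Let $h$ be a very ample divisor whose class is a multiple of~$x$. Containing a given subvariety of positive dimension imposes at least $g+1$ conditions on the members of $|gh|$, while $\Pic^e(C)$ has dimension~$g$. Suppose that the fibers of a closed subset of $C_e$ over $\Pic^e(C)$ have maximal dimension $s \geq 1$. Then a general member of $|gh|$ contains no $s$-dimensional component of any of these fibers. By induction we can choose $H_1, \dots, H_{r-1} \in |gh|$ such that $W = H_1 \cap \dots \cap H_{r-1}$ is finite over $\Pic^e(C)$. (For $r=1$ we take $W = C_e$.) The class $\theta$ is ample on~$W$, so $\theta - \varepsilon x$ is nef on $W$ for some $\varepsilon > 0$.

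Let $Z \subset C_e$ be a subvariety of dimension~$r$. The class $(gh)^{r-1} \cdot Z$ is represented by an effective $1$-cycle supported on~$W$. Indeed, at the $j$th step we cut by $H_j$ the components not contained in~$H_j$, and we cut the components contained in $H_j$ by a general member of~$|gh|$. Hence $(\theta - \varepsilon x) x^{r-1} \cdot Z \geq 0$. \qed

\begin{proposition} \label{Prop:moving}
We have $e \geq d_r$.
\end{proposition}

\paragraph{Proof.} Let $w \in \Psef_r(C_e)$ be the push-forward of $\theta \cdot z$ under the map $(p_1, \dots, p_d) \mapsto \sum_{i \in M} p_i$. By the projection formula and Lemma~\ref{Lem:kernel},
$$
x^r \cdot w = x_M^{n-1} \, \theta \cdot z = \Phi > 0, \qquad
\theta x^{r-1} \cdot w = \theta_M \, x_M^{n-2} \, \theta \cdot z = 0.
$$
By Lemma~\ref{Lem:finite} this is impossible if $e < d_r$. \qed

\subsection{Computations}

By Lemma~\ref{Lem:kernel} we have
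\begin{equation} \label{Eq:three}
\Phi = \theta \, x_M^{n-1} \cdot z = \bigl( \theta_F + \eta(\one_F, \one_M) + \theta_M \bigr) \, x_M^{n-1} \cdot z.
\end{equation}
We bound the three terms in turn. For the first one, \eqref{Eq:nef} gives
\begin{equation} \label{Eq:first}
\theta_F \, x_M^{n-1} \cdot z \leq g(d-e) \, U.
\end{equation}

\begin{lemma} \label{Lem:mixed}
We have $\eta(\one_F, \one_M) \, x_M^{n-1} \cdot z \leq (e-r) \, U + (d-e) \, V$.
\end{lemma}

\paragraph{Proof.} Take $i \in F$ and $j \in M$. The classes $f_i$ and $f_j$ agree on $\Delta_{ij}$, whereas $\phi_i \neq \phi_j$. So $Z_\nu \not\subset \Delta_{ij}$ for large~$\nu$. Since $x_M - f_j$ is nef, it follows that
$$
\Delta_{ij} \, (x_M - f_j)^{n-1} \cdot z \geq 0.
$$
Using \eqref{Eq:diag} and \eqref{Eq:eta} we get
\begin{align*}
\eta(\one_i, \one_j) \, x_M^{n-1} \cdot z
&= \eta(\one_i, \one_j) \, (x_M - f_j)^{n-1} \cdot z \\
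&\leq (f_i + f_j) \, (x_M - f_j)^{n-1} \cdot z \\
&= \bigl( f_i \, x_M^{n-1} - r f_i f_j \, x_M^{n-2} + f_j \, x_M^{n-1} \bigr) \cdot z.
\end{align*}
The sum of the last expression over $i \in F$ and $j \in M$ equals $eU - rU + (d-e)V$. \qed

For the third term \eqref{Eq:nef} would give the bound $geV$. This is too weak, and the main step of the proof is to gain a factor of~$2g$.

\begin{lemma} \label{Lem:Hodge}
We have $\theta_M \, x_M^{n-1} \cdot z \leq \frac{e}{2} \, V$.
\end{lemma}

\paragraph{Proof.} Consider the form $\langle D, D' \rangle = D D' x_M^{n-2} \cdot z$ on real divisor classes of~$C^d$. By Fact~2 it has at most one positive eigenvalue. By \eqref{Eq:z} and Lemma~\ref{Lem:kernel},
$$
\langle \theta, \theta \rangle = \langle \theta, \theta_M \rangle = 0, \qquad
\langle \theta, f_i \rangle = \phi_i, \qquad \langle \theta, x_M \rangle = \Phi > 0.
$$
Thus $\theta$ and $x_M$ span a plane $\Pi$ of signature $(1,1)$. The form is negative semidefinite on $\Pi^\perp$, and hence on $\theta^\perp = \R\theta \oplus \Pi^\perp$.

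Put $t = \langle \theta_M, x_M \rangle / \Phi$. We have to show that $t \Phi \leq eV/2$, and we may assume that $t > 0$. The class $\theta_M - t\theta$ lies in $\Pi^\perp$. Its square is $\langle \theta_M, \theta_M \rangle$, which is nonnegative because $\theta_M$ is nef. So this class lies in the kernel of the form. In particular, $\langle \theta_M, f_i \rangle = t \phi_i$.

For $i \in M$ introduce the classes
$$
\eta_i = \eta(\one_i, \one_M), \qquad \zeta_i = \frac{f_i}{\phi_i} - \frac{x_M}{\Phi}.
$$
Both lie in $\theta^\perp$, the first one by Lemma~\ref{Lem:kernel}. By \eqref{Eq:eta} we have $\langle \eta_i, f_i \rangle = 0$ and $\langle \eta_i, \eta_i \rangle = -2t\phi_i$. We also have $\sum_{i \in M} \eta_i = 2\theta_M$. Therefore
\begin{align*}
\sum_{i \in M} \langle \eta_i, \zeta_i \rangle &= - \frac{\langle 2 \theta_M, x_M \rangle}{\Phi} = -2t, \\
\sum_{i \in M} \frac{\langle \eta_i, \eta_i \rangle}{\phi_i} &= -2te, \\
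\sum_{i \in M} \phi_i \langle \zeta_i, \zeta_i \rangle &= -\frac{2V}{\Phi} + \frac{V}{\Phi} = -\frac{V}{\Phi}.
\end{align*}
Apply the Cauchy-Schwarz inequality in the direct sum of $e$ copies of $\theta^\perp$ to the vectors $(\eta_i/\sqrt{\phi_i})$ and $(\sqrt{\phi_i} \, \zeta_i)$. We obtain $4t^2 \leq 2te \, V/\Phi$, that is, $t\Phi \leq eV/2$. \qed

\paragraph{Proof of Theorem~\ref{thm:slope}.} Substituting \eqref{Eq:first} and the last two lemmas into \eqref{Eq:three} we find
$$
\mu(z) = \frac{n}{g} \, \Phi \leq \left( d - e + \frac{e-r}{g} \right) nU + \frac{n}{g} \left( d - \frac{e}{2} \right) V.
$$
Since $x_F$ and $x_M$ are nef, we have $nU + V \leq x^n \cdot z = 1$. Both coefficients decrease with~$e$, and $e \geq d_r$ by Proposition~\ref{Prop:moving}. Hence
$$
\mu(z) \leq \max \left\{ d - d_r + \frac{d_r - r}{g}, \;\; \frac{n}{g} \left( d - \frac{d_r}{2} \right) \right\}.
$$
The maximum equals the first term if and only if
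\begin{equation} \label{Eq:condition}
(g-n) \, d \geq \left( g - 1 - \frac{n}{2} \right) d_r + r.
\end{equation}
For $n = 2$ this reads $(g-2)(d - d_1) \geq 1$, which holds for $d > d_1$.

In general, subtracting $g-1-r$ general points from the canonical series shows that $d_r \leq g + r - 1 \leq 2g-3$. Moreover, $g - 1 - n/2 \leq (g-n)(g-1)/2$ for $n \leq g-1$. So \eqref{Eq:condition} holds as soon as $d \geq (g-1)(2g-3)/2 + g - 2$, and in particular for $d \geq g^2$.

This proves the first inequality of the theorem. The second one follows from $d_r - r \leq g-1$. The class of slope $d - d_r$ is given by Example~\ref{Ex:model}. \qed

\paragraph{Proof of Corollary~\ref{Cor:DELV}.} The maximum exists by Fact~1. By Theorem~\ref{thm:slope} it lies in the interval $[d - d_r, \, d - d_r + 1)$, which gives the formula. The same holds for the maximum taken over $\Psef_n(C_d)$ instead of $\Psef_n^\can(C_d)$.

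Now let $R^n$ be the space of tautological classes of codimension~$n$. Since $x^n \in R^n$, the image of $\Psef_n(C_d)$ in the dual space of $R^n$ has a compact base, so it is closed. This image is therefore the dual cone of $\Nef^n_\can(C_d)$. Both $\mu(z)$ and $\theta^2 x^{n-2} \cdot z$ depend only on the image of~$z$. Hence $\Nef^n_\can(C_d)$ determines the maximum over $\Psef_n(C_d)$, and with it~$d_r$. \qed

\begin{remark}
The slope in Theorem~\ref{thm:slope} can exceed $d - d_r$. Let $C$ be a smooth plane quartic with an involution~$\iota$, which then has four fixed points. On the surface $\{ p + D \mid p \in C, \ D \in |K_C - \iota(p)| \}$ in $C_4$ we have $x^2 = 4$, $\theta x = 8$ and $\theta^2 = 0$. Its slope is $4/3$, while $d - d_1 = 1$ and the bound of the theorem is~$5/3$.
\end{remark}

\section{Degenerating to a chain of curves} \label{Sec:degeneration}

In this section $g, k \geq 2$ and $g \geq n(k-1)^2$. Degenerations of $C$ were used to bound the cone of divisors on $C_2$ by Ciliberto and Kouvidakis~\cite{CK} and by Ross~\cite{Ross}. For $n$-cycles we will use a limit curve with $n$ components.

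The variety $\cM_{g,k}$ is irreducible and consists of the curves carrying a~$g^1_k$, see \cite[Ch.~XXI]{ACG}. In particular, it contains the hyperelliptic locus. Below, $\cM$ denotes either $\cM_{g,k}$ or~$\cM_g$.

\begin{lemma} \label{Lem:generic}
For a very general curve $C$ in $\cM$ and any~$d$, the cohomology class of every algebraic cycle on $C_d$ is a polynomial in $x$ and~$\theta$. In particular, $z \mapsto P_z$ is injective on $N_n(C_d)$.
\end{lemma}

\paragraph{Proof.} Consider the curves for which $\bigwedge^* H^1(C,\Q)$ contains a Hodge class that is not a polynomial in~$\theta$. They form a countable union of closed algebraic subsets of~$\cM_g$~\cite{CDK}. The monodromy group of the hyperelliptic family has finite index in $\Sp(2g,\Z)$~\cite{ACampo}, and a Hodge class on a very general fiber has a finite monodromy orbit. So this union does not contain the hyperelliptic locus, and therefore does not contain~$\cM$.

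The surjection \eqref{Eq:Mac} of polarizable Hodge structures is surjective on Hodge classes, which gives the first claim. The second claim follows, because $P_z$ records the intersection numbers of $z$ with all monomials of degree $n$ in $x$ and~$\theta$. \qed

\subsection{Sums of curves}

For a curve $T \subset C_e$ we have $P_T = (x \cdot T)(1 + \mu(T) y)$. Let us check the slopes of the basic curves. On $\delta_e$ the classes $x$ and $\theta$ have degrees $e$ and $g e^2$, so the slope is~$e$.

Next, let $T \subset C^k$ be the closure of the set of unramified fibers of $C \to \P^1$, taken with all their orderings. It is an $S_k$-invariant curve. The quadratic form $u \mapsto \theta(u) \cdot T$ on $\R^k$ is $S_k$-invariant and vanishes at $(1, \dots, 1)$. So it is proportional to $k \sum u_i^2 - (\sum u_i)^2$. Its value at $\one_i$ is $g f_i \cdot T$. For $|I| = e$ we get
$$
\theta_I \cdot T = g \, \frac{e(k-e)}{k-1} \, f_1 \cdot T = g \lambda_e \, x_I \cdot T.
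$$
The push-forward of $T$ under $(p_i) \mapsto \sum_{i \in I} p_i$ is a multiple of $\Gamma_e$, which thus has slope~$\lambda_e$.

\begin{lemma} \label{Lem:product}
If the curves $T_1, \dots, T_n$ have $\Sp$-invariant classes, then
$$
P_{T_1 + \dots + T_n} = n! \, P_{T_1} \cdots P_{T_n}.
$$
\end{lemma}

\paragraph{Proof.} Each generator in \eqref{Eq:Mac} pulls back to the sum of the corresponding generators of the factors. Expand $\sigma_{s_1} \cdots \sigma_{s_i} x^{n-i}$, with distinct $s_1, \dots, s_i$, on $T_1 \times \dots \times T_n$. A term contributes only if it has cohomological degree~$2$ on each factor. The map $(a_s, b_s) \mapsto (-a_s, -b_s)$, for a single~$s$, lies in~$\Sp$. So a product of two odd generators with different indices $s$ has degree~$0$ on~$T_j$.

The contributing terms thus correspond to bijections between the $n$ factors of the monomial and the $n$ curves. By \eqref{Eq:sigma} we have $\sigma_s \cdot T_j = \theta \cdot T_j / g$, so these terms add up to
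$$
i! \, (n-i)! \sum_{|J| = i} \; \prod_{j \in J} \frac{\theta \cdot T_j}{g} \; \prod_{j \notin J} x \cdot T_j.
$$
The class $\theta^i x^{n-i}/(g)_i$ is the average of these monomials. Multiplying by $\binom{n}{i} y^i$ and summing over $i$ gives the formula. \qed

\subsection{Nef divisors on the components}

We extend the definition of $\lambda_e$ by putting $\lambda_e = 0$ for $e > k$. For $e = 2$ the argument below is that of Kouvidakis~\cite{Kou}, see also \cite[\S 1.5.B]{Laz}.

\begin{lemma} \label{Lem:component}
Let $E$ be a curve of genus $h \geq (k-1)^2$ with a $k$-sheeted cover $E \to \P^1$ whose monodromy group is~$S_k$. For every $e \geq 1$ there are nef real divisor classes $N^-, N^+$ on $E^e$ such that
$$
x + \frac{\theta}{h} \, y = (1 + \lambda_e y) \, N^- + (1 + e y) \, N^+.
$$
\end{lemma}

\paragraph{Proof.} For $e = 1$ we have $\theta = hx$ and can take $N^- = 0$, $N^+ = x$. For $e \geq 2$ we have $e > \lambda_e$, and the identity holds with
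$$
N^- = \frac{ex - \theta/h}{e - \lambda_e}, \qquad N^+ = \frac{\theta/h - \lambda_e x}{e - \lambda_e}.
$$
The first class is nef by~\eqref{Eq:nef}. It remains to see that $\theta - h \lambda_e x$ is nef for $2 \leq e \leq k$.

On $E^2$ write $\eta = \eta(\one_1, \one_2)$. The fiber product $E \times_{\P^1} E$ has class $k(f_1 + f_2)$. It is the sum of the diagonal and a reduced curve~$G$, which is irreducible because $S_k$ is $2$-transitive. By \eqref{Eq:diag}, the class of $G$ is $(k-1)(f_1 + f_2) + \eta$. Consider
$$
A = \frac{h}{k-1} (f_1 + f_2) + \eta = G + \frac{h - (k-1)^2}{k-1} \, (f_1 + f_2).
$$
The second expression shows that $A$ is nonnegative on every irreducible curve other than~$G$. Since $\eta^2 = -2h$, we also have $A \cdot G = 0$. So $A$ is nef. The sum of its pull-backs to $E^e$ over all pairs $i<j$ equals
$$
\frac{h(e-1)}{k-1} \, x + \theta - hx = \theta - h \lambda_e x.
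$$
\qed

\subsection{The specialization}

\begin{proposition} \label{Prop:upper}
Let $C$ be very general in $\cM$ and let $Z \subset C_d$ be a subvariety of dimension~$n$. Then $P_Z$ is a nonnegative combination of polynomials $\prod_{j=1}^n (1 + \mu_j y)$ with
$$
\mu_j \in \{ e_j, \lambda_{e_j} \}, \qquad e_j \geq 1, \qquad e_1 + \dots + e_n \leq d.
$$
\end{proposition}

\paragraph{Proof.} We construct a limit curve, specialize $Z$ to it and compute $P_Z$ on the limit.

\paragraph{The limit curve.} Write $g = g_1 + \dots + g_n$ with $g_j \geq (k-1)^2$. Let $E_j \to \P^1$ be a $k$-sheeted cover whose local monodromies are the cycle $(1 \, 2 \dots k)$, its inverse, and $2g_j$ copies of the transposition $(1\,2)$. The curve $E_j$ has genus~$g_j$. The cover has monodromy group $S_k$ and two points of total ramification. Glue $E_1, \dots, E_n$ at these points into a chain~$C_0$, which covers a chain of lines.

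Smoothing each node by $uv = t$ upstairs and by $u'v' = t^k$ downstairs, where $u' = u^k$ and $v' = v^k$, gives $k$-sheeted covers of~$\P^1$. So the stable curve $C_0$ lies in the closure $\overline{\cM}$ of $\cM$ in~$\overline{\cM}_g$.

\paragraph{The limit cycle.} Choose an irreducible projective variety $S$, finite and surjective over $\overline{\cM}$, that carries the corresponding family of stable curves $\cC \to S$, see \cite[Ch.~XII]{ACG}. The relative Hilbert scheme of the $d$th fiber power of $\cC$ has countably many irreducible components, each projective over~$S$. Since $C$ is very general, the subscheme $W = q^{-1}(Z) \subset C^d$ lies in a component that surjects onto~$S$.

In this component, join $W$ by an irreducible curve to a point lying over~$C_0$, and normalize the curve. We obtain a flat family of subschemes $W_t \subset C_t^d$. Over the connected open set where $C_t$ is smooth, the homology class of $W_t$ is locally constant. By Lemma~\ref{Lem:generic}, it is therefore given for all such $t$ by the same polynomial in $x$ and $\theta$ as the class of~$Z$.

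\paragraph{The limit classes.} Restrict the family to a small disc around the point $t=0$ lying over~$C_0$. Its total space retracts onto~$C_0$, so cohomology classes of $C_0$ extend to the nearby fibers. The union of symplectic bases of the groups $H^1(E_j,\Z)$ becomes a symplectic basis of $H^1(C_t,\Z)$. Let $I_j \subset \{1, \dots, g\}$ be the set of the $g_j$ indices coming from~$E_j$. Let $\omega_j \in H^2(C_0,\Z)$ have degree $1$ on $E_j$ and $0$ on the other components. Each $\omega_j$ becomes the class of a point on~$C_t$.

On the $d$th fiber power over the disc, let $X_j$ be the sum of the pull-backs of $\omega_j$ from the $d$ factors, and let $\Theta_j = \sum_{s \in I_j} \sigma_s$. Put
$$
\Omega(y) = \prod_{j=1}^n \left( X_j + \frac{\Theta_j}{g_j} \, y \right).
$$
On a smooth fiber all the classes $X_j$ restrict to~$x$. The sets $I_j$ are disjoint, so \eqref{Eq:sigma} gives
$$
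\Omega(y) \cdot W_t = d! \, P_Z(y) \qquad \mbox{for } t \neq 0.
$$
By flatness the cycles $W_t$ and $W_0$ are homologous in the total space. Hence $\Omega(y) \cdot W_0 = d! \, P_Z(y)$ as well.

\paragraph{Positivity on the limit.} Let $Y$ be an irreducible component of the effective $n$-cycle~$W_0$. Up to a permutation of the factors, it lies in a component
$$
E_1^{e_1} \times \dots \times E_n^{e_n} \subset C_0^d, \qquad e_1 + \dots + e_n = d.
$$
There $X_j$ and $\Theta_j$ are the pull-backs of the divisor classes $x$ and $\theta$ of $E_j^{e_j}$. If some $e_j$ is zero, then $\Omega(y) \cdot Y = 0$. Otherwise we apply Lemma~\ref{Lem:component} to each factor of $\Omega(y)$ and expand. This writes $\Omega(y) \cdot Y$ as a combination of the $2^n$ polynomials $\prod (1 + \mu_j y)$ with $\mu_j \in \{e_j, \lambda_{e_j}\}$. Each coefficient is an intersection number of $n$ nef divisors with~$Y$, so it is nonnegative. Summing over the components $Y$ with their multiplicities proves the proposition. \qed

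\subsection{The cones}

\paragraph{Proof of Theorem~\ref{thm:gonal}.} Apply Proposition~\ref{Prop:upper} with $\cM = \cM_{g,k}$. If $e_j > k$ and $\mu_j = \lambda_{e_j} = 0$, we can replace $e_j$ by~$k$. So $P_Z$ lies in the cone generated by the polynomials listed in the theorem. This cone is finitely generated, hence closed, so it contains $P_z$ for all $z \in \Psef_n(C_d)$.

Conversely, by Lemmas \ref{Lem:generic} and~\ref{Lem:product}, each listed polynomial is a positive multiple of $P_z$ for a sum $z$ of basic curves. Finally, $z \mapsto P_z$ is injective by Lemma~\ref{Lem:generic}. \qed

\begin{corollary} \label{Cor:polygon}
In Theorem~\ref{thm:gonal}, let $n = 2$ and $d \geq 2k$. Represent the ray of $1 + c_1 y + c_2 y^2$ by the point $(c_1, c_2)$. Then $\Psef_2(C_d)$ is the cone over the polygon with the $k+2$ vertices
$$
O = (0,0), \qquad Q = \bigl( d, \lfloor d^2/4 \rfloor \bigr),
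$$
$$
Q_e = \bigl( d - e + \lambda_e, \, (d-e)\lambda_e \bigr), \quad 1 \leq e \leq k.
$$
\end{corollary}

\paragraph{Proof.} The generators are the points $(\mu_1 + \mu_2, \mu_1 \mu_2)$, and the listed points are among them. A generator with $\mu_2 = \lambda_e$ lies on the segment from $(\lambda_e, 0)$ to~$Q_e$. A generator with integers $\mu_1 \geq \mu_2 \geq 1$ lies on the segment from $(\mu_2, 0)$ to a point of $[Q_1, Q]$. In both cases the first endpoint lies on $[O, Q_k]$, because $\mu_2 \leq d/2 \leq d-k$. So the listed points generate the polygon.

The points $Q_k, \dots, Q_1$ lie on the arc
$$
\bigl( d - k + k\lambda, \; (d-k)\lambda + (k-1)\lambda^2 \bigr), \qquad 0 \leq \lambda \leq 1,
$$
which is increasing and strictly convex. The point $Q$ lies strictly above~$Q_1$. Hence all the listed points are vertices. \qed

\paragraph{Proof of Theorem~\ref{thm:limit}.} Apply Proposition~\ref{Prop:upper} with $\cM = \cM_g$ and $k = 2$. Since $0 \leq \mu_j \leq e_j$, the polynomial $P_z(y/d)/P_z(0)$ lies in the convex hull of the compact set of products
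$$
\prod_{j=1}^n (1 + \alpha_j y), \qquad \alpha_j \geq 0, \quad \sum \alpha_j \leq 1.
$$
This hull is the simplex of the theorem, by the following symmetrization argument of Bollob\'as~\cite{Bol}.

A linear function of the product is symmetric in the $\alpha_j$ and affine in each of them. Choose a minimum point $\alpha$ with the fewest nonzero coordinates, and suppose that $\alpha \neq 0$. If $\sum \alpha_j < 1$, then the function is constant in any nonzero coordinate, which we could set to zero. So $\sum \alpha_j = 1$. Now vary two nonzero coordinates $\alpha_i$, $\alpha_j$ keeping their sum fixed. The function has the form $c + c' \alpha_i \alpha_j$. If $c' \geq 0$ we could merge the two coordinates, so $c' < 0$ and $\alpha_i = \alpha_j$. Thus the minimum is attained at $1$ or at one of the polynomials $(1+y/j)^j$. These have distinct degrees, so they are the vertices of a simplex.

To prove the convergence, let $d \geq 2n$. For $1 \leq j \leq n$ let $z$ be the sum of $j$ copies of $\delta_{\lfloor (d-n)/j \rfloor}$ and $n-j$ copies of~$\delta_1$. By Lemma~\ref{Lem:product}, the polynomial $P_z(y/d)/P_z(0)$ tends to $(1+y/j)^j$. For the sum of $n$ copies of $\delta_1$ it tends to~$1$. \qed

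\end{document}
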